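\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\CA}{{\cal A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\ra}{\triangleleft}
\newcommand{\ad}{{\rm ad}}
\newcommand{\proof}{\noindent{\bf Proof\ }}
\newcommand{\eproof}{$\quad\diamond$\bigskip}

\begin{document}\baselineskip 18pt

\begin{center}
{\Large UNIQUENESS OF THE SPIN CONNECTION ON $\C_q[SL_2]$\\[4pt]
FROM LEFT AND RIGHT COEFFICIENTS}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\baselineskip 14pt
\noindent{\bf Abstract} We give a short proof of Majid's theorem that
$\C_q[SL_2]$ with its 4d calculus has exactly one torsion-free and
cotorsion-free spin connection. By reading the same cotorsion equation
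in a left and in a right basis of 2-forms, we reduce uniqueness to an
elimination between three linear equations. The argument needs no basis
of the quantum group and no division into cases. It applies whenever
$q^8\ne1$, hence to generic $q$ and to all odd roots of unity $q\ne1$,
and this range cannot be enlarged. We also show that the connection is
irregular for every such $q$.
\end{quote}

\section{Introduction}

This note returns to the main theorem of \cite{Ma:ric}, where Majid
determined the spin connection of the Killing metric on $\C_q[SL_2]$ in
his frame bundle theory \cite{Ma:rie,Ma:rieq}. The Ricci curvature and
the Dirac operator found there both rest on this connection. Checking
that it solves the torsion and cotorsion equations is easy. The
difficulty is uniqueness, because a competing connection may have
arbitrary functions as coefficients, and functions do not commute with
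1-forms.

The proof in \cite{Ma:ric} solves the torsion equation in terms of three
functions and expands the cotorsion equation into as many as eighteen
equations for them. Among the consequences are eigenvalue equations for
a grading operator. These are analysed by means of the commutation
relations between forms and a monomial basis, with one argument for
$q>0$ or $|q|=1$ and a further one for generic $|q|\ne1$. We know of no
other proof. The uniqueness theorems of Heckenberger and Schm\"udgen
\cite{HecSch}, Mukhopadhyay \cite{Muk} and Aschieri and Weber
\cite{AscWeb} concern other notions of metric compatibility. Beggs and
Majid \cite{BegMa} use the present connection and observe that it is not
a bimodule connection, so the theory of bimodule connections does not
apply to it either.

We keep Majid's first step of solving the torsion equation, in variables
that make the solution visible by inspection. The new ingredient is that
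$\Omega^2$ is free as a right module as well as a left module, so that a
vanishing 2-form can be tested in two ways. Two left coefficients of the
cotorsion give two linear equations in three quantities. Their
difference is the eigenvalue equation of \cite{Ma:ric}. One right
coefficient gives a third equation in the same three quantities, and the
resulting system is nonsingular for $q^8\ne1$. This removes the spectral
analysis altogether, and the only commutation relations needed fit on
one line.

Section~2 sets out the calculus. Section~3 proves the theorem, including
the failure of regularity, which in \cite{Ma:ric} was checked at a small
root of unity and expected in general. Section~4 deals with the excluded
values of $q$. We take only definitions and conventions from
\cite{Ma:ric}.

\section{Preliminaries}

Throughout, $q\in\C^\times$ with $q^2\ne1$, and
\[ p=q^2,\qquad \mu=1-q^{-2},\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}}.\]
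The Hopf algebra $\CA=\C_q[SL_2]$ is generated by the entries of
$(t^i{}_j)=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$,
subject to
\begin{gather*}
ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad cb=bc,\\
ad=1+q^{-1}bc,\quad da=1+qbc.
\end{gather*}
It has the matrix coproduct $\Delta f=f_{(1)}\tens f_{(2)}$ and counit
$\eps$. The inverse antipode $S^{-1}$ reverses products and sends
$a,b,c,d$ to $d,-q^{-1}b,-qc,a$. If $q$ is a primitive $r$th root of
unity with $r$ odd, $\CA$ may equally denote the reduced quantum group,
in which $b^r=c^r=0$ and $a^r=d^r=1$. The proofs are the same for both.

\subsection{Exterior algebra and commutation with functions}

We use Woronowicz's 4d calculus \cite{Wor} in the conventions of
\cite{GomMa,Ma:ric}, with the left-handed formulae of the latter. The
space $\Lambda^1$ of left-invariant 1-forms has basis $e_a,e_b,e_c,e_d$.
Forms move past functions by $vf=f_{(1)}(v\ra f_{(2)})$, where the right
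action is
\begin{equation}\label{act}
\begin{array}{c|cccc}
\ra& a&b&c&d\\ \hline
e_a& qe_a&0&0&q^{-1}e_a\\
e_b& e_b&q\mu e_a&0&e_b\\
e_c& e_c&0&q\mu e_a&e_c\\
e_d& q^{-1}e_d&\mu e_c&\mu e_b&qe_d+q\mu^2e_a
\end{array}
\end{equation}
With $e_z=q^{-2}e_a-e_d$, it is more convenient to work in the basis
\[ e_a,\qquad e_+=e_b,\qquad e_-=e_c,\qquad e_0=qe_z.\]
We omit the wedge sign. The defining relations of the space $\Lambda^2$
of invariant 2-forms then say that $e_a,e_+,e_-$ anticommute and square
to zero, and that
\begin{equation}\label{rel}
\begin{gathered}
e_0e_\pm=-p^{\mp1}e_\pm e_0,\qquad e_0^2=(p-p^{-1})e_-e_+,\\
e_ae_0+e_0e_a=(q-q^{-1})e_-e_+.
\end{gathered}
\end{equation}
Thus $\Lambda^2$ has the two bases
\begin{align*}
{\cal L}&=\{e_-e_+,\ e_+e_0,\ e_-e_0,\ e_ae_+,\ e_ae_-,\ e_ae_0\},\\
{\cal R}&=\{e_-e_+,\ e_+e_0,\ e_-e_0,\ e_+e_a,\ e_-e_a,\ e_0e_a\}.
\end{align*}
We use one general fact \cite[Theorem~2.1]{Wor}: a basis of the
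left-invariant elements of a left-covariant bimodule is a basis of it
both as a left and as a right $\CA$-module. For a 1-form we write
\[ \xi=\sum_i\xi^ie_i=\sum_ie_i\hat\xi^i,\qquad i\in\{a,+,-,0\}.\]
Left coefficients of a 2-form will always refer to $\cal L$, and right
coefficients to $\cal R$.

\begin{lemma}\label{comm}
There are an automorphism $\sigma$ of $\CA$ and linear maps
$D_\pm:\CA\to\CA$, with $\sigma D_\pm=p^{\pm1}D_\pm\sigma$, such that
$e_af=\sigma^{-1}(f)e_a$ and, modulo $\CA e_a$,
\[ e_\pm f\equiv fe_\pm,\qquad
   e_0f\equiv\sigma(f)e_0+D_+(f)e_++D_-(f)e_-.\]
In particular, every 1-form satisfies $\hat\xi^0=\sigma^{-1}\xi^0$ and
$\hat\xi^\pm=\xi^\pm-D_\pm\sigma^{-1}\xi^0$.
\end{lemma}
\proof Let $\sigma$ multiply $a,c$ by $q^{-1}$ and $b,d$ by $q$. The
first row of (\ref{act}) gives the formula for $e_af$, so $\CA e_a$ is a
sub-bimodule. The next two rows show that $e_\pm$ are central modulo it.
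Define $D_\pm(f)$ as the left coefficient of $e_\pm$ in $e_0f$. Since
$e_0\equiv-qe_d$, the last row gives the formula for $e_0f$ on
generators, with
\[ D_+:(a,b,c,d)\mapsto-q\mu\,(b,0,d,0),\qquad
   D_-:(a,b,c,d)\mapsto-q\mu\,(0,a,0,c).\]
The formula passes to products, with
$D_\pm(fg)=\sigma(f)D_\pm(g)+D_\pm(f)g$. By this rule
$\sigma D_\pm=p^{\pm1}D_\pm\sigma$ also passes from generators to
products. For the last assertion, move the functions in
$\sum_ie_i\hat\xi^i$ to the left. \eproof

The maps $\sigma,D_\pm$ are the familiar generators of $U_q(sl_2)$, up
to normalisation. We shall not need the commutator of $D_+$ and $D_-$.

\subsection{Differentials and the adjoint coaction}

Put $\theta=e_a+e_d$. The exterior derivative is $\mu^{-1}$ times the
graded commutator with $\theta$, so that
\[ \extd\theta=0,\qquad \extd e_a=-e_-e_+,\qquad
   \extd e_\pm=\mp q^{\mp1}e_\pm e_0.\]
On functions, $\extd f=f_{(1)}\tilde\pi(f_{(2)})$ with
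$\tilde\pi(f)=\mu^{-1}(\theta\ra f-\eps(f)\theta)$. Note that
$\tilde\pi(fg)=\tilde\pi(f)\ra g$ when $\eps(f)=0$. From (\ref{act}) we
read off $\tilde\pi(b)=e_c$, $\tilde\pi(c)=e_b$ and
\begin{equation}\label{pi}
\begin{gathered}
\tilde\pi(1)=\tilde\pi(b^2)=\tilde\pi(c^2)=0,\qquad
\tilde\pi(bc)=(q-q^{-1})e_a,\\
\tilde\pi(bd)=q\tilde\pi(ab)=e_c,\qquad
\tilde\pi(cd)=q\tilde\pi(ac)=e_b,\\
\tilde\pi(a^2)=pe_a-e_d,\qquad
\tilde\pi(d^2)=(p-1-p^{-1})e_a+pe_d.
\end{gathered}
\end{equation}
The right coaction $\Delta_Rv=v_{(0)}\tens v_{(1)}$ on $\Lambda^1$ is
$\Delta_Re_i{}^j=\sum_{k,l}e_k{}^l\tens t^k{}_iSt^j{}_l$, where
$(e_i{}^j)=\left(\begin{smallmatrix}e_a&e_b\\ e_c&e_d
\end{smallmatrix}\right)$. It fixes $\theta$, and
\begin{equation}\label{coact}
\begin{aligned}
\Delta_Re_+&=e_+\tens a^2-e_0\tens ac-q^{-1}e_-\tens c^2,\\
\Delta_Re_-&=e_-\tens d^2+qe_0\tens bd-qe_+\tens b^2,\\
\Delta_Re_a&=e_a\tens1+e_0\tens bc-qe_+\tens ab+e_-\tens cd.
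\end{aligned}
\end{equation}
The structure constants of the braided-Lie algebra are the matrix
entries of $\ad_L(v)=\tilde\pi(S^{-1}v_{(1)})\tens v_{(0)}$ and
$\ad_R(v)=v_{(0)}\tens\tilde\pi(v_{(1)})$.

\section{Spin connection and regularity}

A spin connection is a linear map $A:\Lambda^1\to\Omega^1$. We write
$A_i=A(e_i)$ and $\alpha=A\circ\tilde\pi$. Following
\cite{Ma:rieq,Ma:ric}, $A$ is {\em torsion-free}, respectively
{\em cotorsion-free} for the Killing metric, if for all $v\in\Lambda^1$
\begin{equation}\label{tc}
\extd v+\alpha(S^{-1}v_{(1)})\,v_{(0)}=0,\quad\mbox{respectively}\quad
\extd v+v_{(0)}\,\alpha(v_{(1)})=0.
\end{equation}
It is {\em regular} if $\alpha(f_{(1)})\alpha(f_{(2)})=0$ for all
$f\in\ker\tilde\pi$. In terms of the partial derivatives defined by
$\extd f=\sum_i(\partial^if)e_i$, this 2-form is
$\sum_{i,j}A_iA_j\,\eps(\partial^i\partial^jf)$, as in \cite{Ma:ric}.

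As unknowns we take the 1-forms that actually occur in (\ref{tc}),
\begin{gather*}
B_+=A_b,\qquad B_-=-A_c,\qquad Z=\alpha(bc)=(q-q^{-1})A_a,\\
U_+=q^{-1}\alpha(d^2),\qquad U_-=q\alpha(a^2)=q(pA_a-A_d).
\end{gather*}
They determine $A$, and by (\ref{pi}) the only constraint on them is
\begin{equation}\label{lin}
U_++U_-=(p+2+p^{-1})Z.
\end{equation}
Equations (\ref{tc}) are trivial for $v=\theta$. For $v=e_\pm$ and
$v=e_a$, inserting (\ref{pi}) and (\ref{coact}) gives
\begin{align}
U_\pm e_\pm+B_\pm e_0&=\pm p^{\mp1}e_\pm e_0,\tag{T$_\pm$}\\
B_+e_-+B_-e_+-Ze_0&=-e_-e_+,\tag{T$_0$}\\
e_\pm U_\mp-e_0B_\pm&=\pm e_\pm e_0,\tag{C$_\pm$}\\
e_-B_++e_+B_-+e_0Z&=e_-e_+.\tag{C$_0$}
\end{align}

\begin{theorem}\label{main}{\rm(cf.\ \cite[Theorem~3.1]{Ma:ric})}
Let $q^8\ne1$. On $\C_q[SL_2]$, and on its reduced version at an odd
root of unity, exactly one spin connection is both torsion-free and
cotorsion-free, namely
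\[ A_a=-A_d=\frac{q^4}{1+q^2+q^4+q^6}\,e_z,\qquad
   A_b=\frac{e_b}{q^2+q^{-2}},\qquad A_c=\frac{e_c}{q^2+q^{-2}}.\]
For every such $q$, this connection fails to be regular.
\end{theorem}

\proof {\em (i) Existence.} With $\beta=(p+p^{-1})^{-1}$, the stated
connection has
\[ B_\pm=\pm\beta e_\pm,\qquad U_\pm=\mp p^{\mp1}\beta e_0,\qquad
   Z=\frac{p-1}{p+1}\,\beta e_0.\]
By (\ref{rel}), $Ze_0=e_0Z=(p-2+p^{-1})\beta\,e_-e_+$, and each of the
six equations reduces to $(p+p^{-1})\beta=1$.

\medskip
For uniqueness, let $B_\pm,U_\pm,Z$ now belong to the difference of two
solutions. They satisfy (\ref{lin}) and the six equations with zero on
the right. These equations, the relations of $\Lambda^2$ and the
statement of Lemma~\ref{comm} are unchanged by the formal exchange
$+\leftrightarrow-$, $q\leftrightarrow q^{-1}$. Hence each consequence
of them has a {\em mirror image} which also holds. Put
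\[ x=Z^0,\qquad y=B_+^0,\qquad \nu=1+p^{-1}\ne0.\]

{\em (ii) Torsion.} Here all functions already stand on the left. The
left coefficients of (T$_+$) give
\[ U_+^a=B_+^a=B_+^-=0,\qquad U_+^0=pB_+^+,\qquad
   U_+^-=-(p-p^{-1})y,\]
and those of $e_ae_0$, $e_-e_0$, $e_-e_+$ in (T$_0$) give
\[ Z^a=0,\qquad Z^-=-py,\qquad B_-^--B_+^+=(p-p^{-1})x.\]
The mirror image of $U_+^0=pB_+^+$ is $U_-^0=p^{-1}B_-^-$, so
(\ref{lin}) yields
\[ pB_+^++p^{-1}B_-^-=(p+2+p^{-1})x.\]
We have two equations for $B_+^+$ and $B_-^-$, with determinant
$p+p^{-1}\ne0$ up to sign. Their solution is
$B_\pm^\pm=(1+p^{\mp1})x$. Also, by (\ref{lin}),
\[ U_-^-=-(p+1)^2y+(p-p^{-1})y=-\nu(1+p^2)y.\]
Altogether,
\begin{equation}\label{sol}
\begin{gathered}
B_+=\nu xe_++ye_0,\qquad Z=xe_0-pye_-+Z^+e_+,\\
U_-=\nu xe_0-\nu(1+p^2)ye_-+U_-^+e_+.
\end{gathered}
\end{equation}

{\em (iii) Cotorsion from the left.} Move the functions in (\ref{sol})
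to the left by Lemma~\ref{comm}, and use $p-p^{-1}=\nu(p-1)$. Modulo the
left span of $e_ae_\pm,e_ae_0$, we get
\begin{equation}\label{left}
\begin{aligned}
e_+U_-&\equiv\nu(1+p^2)y\,e_-e_++\nu x\,e_+e_0,\\
e_0B_+&\equiv\nu\big(D_-x+(p-1)\sigma y\big)e_-e_+
   +(D_+y-\nu p^{-1}\sigma x)\,e_+e_0+(D_-y)\,e_-e_0.
\end{aligned}
\end{equation}
These are equal by (C$_+$), so the coefficient of $e_-e_+$ gives
\begin{equation}\label{one}
D_-x+(p-1)\sigma y-(1+p^2)y=0.
\end{equation}
In (C$_0$), the left coefficients of $e_-e_0$ in the three terms are
$y$, $0$ and $D_-x+p^2\sigma y$. Hence
\begin{equation}\label{two}
D_-x+p^2\sigma y+y=0.
\end{equation}

{\em (iv) Cotorsion from the right.} Now take the {\em right}
coefficient of $e_-e_+$ in the same equation $e_+U_-=e_0B_+$. By
(\ref{rel}) it says that $-\hat U_-^-=(p-p^{-1})\hat B_+^0$. By
(\ref{sol}) and the last assertion of Lemma~\ref{comm}, this is
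\[ (1+p^2)y+D_-\sigma^{-1}x=(p-1)\sigma^{-1}y.\]
Applying $p\sigma$, and using $p\sigma D_-\sigma^{-1}=D_-$, we obtain
\begin{equation}\label{three}
D_-x+p(1+p^2)\sigma y-p(p-1)y=0.
\end{equation}
Multiply (\ref{two}) by $1+p$, then subtract (\ref{three}) and $p$ times
(\ref{one}). Both $D_-x$ and $\sigma y$ cancel, leaving
\[ (1+p+p^2+p^3)\,y=0.\]
As $p^4\ne1$, we have $y=0$. The coefficient of $e_+e_0$ in (\ref{left})
now gives $\sigma x=-px$. Its mirror image is $\sigma x=-p^{-1}x$, so
$x=0$. Thus $B_+=0$ by (\ref{sol}), and $B_-=0$ by the mirror image.
Then $Z^+=Z^-=0$ by (T$_0$), so $Z=0$. Finally, (T$_\pm$) and
(\ref{lin}) give $U_-e_-=U_-e_+=0$, which forces $U_-=0$. The two
connections therefore coincide.

\medskip
{\em (v) Failure of regularity.} Return to the stated connection. By
(\ref{act}), (\ref{pi}) and $A_d=-A_a$, for $n\ge0$ we have
\begin{gather*}
\tilde\pi(ba^n)=e_c,\qquad \tilde\pi(b^2a^n)=0,\\
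\alpha(a^n)=q[n]A_a,\qquad \alpha(bca^n)=(q-q^{-1})q^nA_a.
\end{gather*}
For $n\ge1$, expand
$\Delta(ba^n)=(a\tens b+b\tens d)(a\tens a+b\tens c)^n$. Terms with two
or more $b$'s in the first factor are killed by $\alpha$. Since
$da=1+qbc$ and $q+q^{-1}+\cdots+q^{1-2n}=q^{1-n}[n+1]$, the others add
up to
\[ a^{n+1}\tens ba^n+ba^n\tens\big(a^{n-1}+q^{1-n}[n+1]\,bca^{n-1}\big).\]
Now $A_aA_c=-q^2A_cA_a$, so for $f=ba^n$
\begin{align*}
\alpha(f_{(1)})\alpha(f_{(2)})
&=\big(q[n-1]+(q-q^{-1}-q^3)[n+1]\big)A_cA_a\\
&=-q\,(q^{n+2}+q^{-n-2})\,A_cA_a.
\end{align*}
The element $ba^{n+1}-ba^n$ lies in $\ker\tilde\pi$, and on it this
2-form is therefore
\[ q^{-n-2}(1-q)(q^{2n+5}-1)\,A_cA_a.\]
Here $A_cA_a$ is a nonzero multiple of $e_-e_0$. Vanishing for both
$n=1$ and $n=2$ would require $q^7=q^9=1$, contrary to $q^2\ne1$.
\eproof

The difference of (\ref{one}) and (\ref{two}) is
$(1-p+p^2)\sigma y=-(2+p^2)y$. This and its mirror image are the
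eigenvalue equations from which the case analysis in \cite{Ma:ric}
starts. Equation (\ref{three}) is what makes that analysis unnecessary.
In particular, the uniqueness argument never uses that $\sigma$ is
diagonalisable, nor any information about its eigenvalues.

\section{Eighth roots of unity}

The calculus as normalised above requires $q^2\ne1$. The remaining
values excluded in Theorem~\ref{main} are the poles of the connection,
and the theorem does fail there.

\begin{propos}
If $q^4=-1$, no spin connection is torsion-free. If $q^2=-1$, the
torsion and cotorsion equations cannot have a unique solution.
\end{propos}
\proof Repeat step (ii) with the right-hand sides of (T$_\pm$) and
(T$_0$) restored. This gives $U_\pm^0=p^{\pm1}B_\pm^\pm\mp1$, and hence
\[ B_-^--B_+^+=(p-p^{-1})Z^0-1,\qquad
   pB_+^++p^{-1}B_-^-=(p+2+p^{-1})Z^0.\]
When $p^{-1}=-p$, the first equation says $B_-^--B_+^+=2pZ^0-1$ and the
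second says $B_-^--B_+^+=2pZ^0$, a contradiction. When $p=-1$, we have
$e_0^2=0$ and $p+2+p^{-1}=0$. Then $Z=e_0$, $B_\pm=U_\pm=0$ is a nonzero
solution of (\ref{lin}) and the homogeneous equations. \eproof

\baselineskip 14pt
\end{document}
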